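\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[vcentermath]{youngtab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\row}{\mathfrak{row}}
\newcommand{\col}{\mathfrak{col}}
\newcommand{\lis}{\mathfrak{lis}}
\newcommand{\lds}{\mathfrak{lds}}

\title{Recognizing and Counting Unique Rectification Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An increasing tableau is a \emph{unique rectification target} (URT) if it is alone in its $K$-Knuth class. For every fixed $\ell\geq2$, we give a polynomial-time algorithm that recognizes URTs with at most $\ell$ rows. We also show that the number of $K$-Knuth classes of initial tableaux on $[n]$ with at most $\ell$ rows has order $(2^\ell-1)^n n^{-(\ell^2-1)/2}$, and that a positive proportion of these classes are URTs. Thus a conjecture of Gaetz et al.\ becomes false under any fixed bound on the height. Finally, we classify the URTs whose shape is a rectangle of any size with its corner removed.
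\end{abstract}

\maketitle

\section{Introduction}

Hecke insertion \cite{BKSTY} and $K$-theoretic jeu de taquin \cite{TY} extend the classical tableau algorithms to increasing tableaux. Buch and Samuel \cite{BS} showed that the equivalence relation generated by these slides is described by four local relations on words, the $K$-Knuth relations. A $K$-Knuth class can contain many tableaux. A tableau that is alone in its class is called a \emph{unique rectification target} (URT), and each URT gives a Littlewood--Richardson rule for the $K$-theory of Grassmannians. This led Patrias and Pylyavskyy \cite{PP} to the following question.

\begin{problem}\label{problem}
Describe the URTs, or recognize them efficiently.
\end{problem}

Minimal, superstandard, and rectangular tableaux are URTs \cite{BS,TY,TYsum}. Gaetz, Mastrianni, Patrias, Peck, Robichaux, Schwein, and Tam \cite{G} added the right-alignable tableaux and settled the case of hook shapes. They also gave an algorithm for computing $K$-Knuth classes, which runs through all tableaux on the alphabet $[n]$. On the basis of data for $n\leq7$, they conjectured that the proportion of classes that are URTs tends to zero \cite[Conjecture 7.1]{G}.

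We solve the algorithmic part of Problem~\ref{problem}, and find the order of growth of the number of classes, for tableaux of any bounded height. We do not settle Problem~\ref{problem} or the conjecture for unrestricted shapes. Section~2 collects the facts that we use.

In Section~3, we decide in time $n^{O(\ell^2)}$ whether a tableau on $[n]$ with at most $\ell$ rows is a URT. For fixed $\ell$, the same method lists a $K$-Knuth class in time polynomial in $n$ and the size of the class.

In Section~4, we prove that the number of classes and the number of URTs among initial tableaux on $[n]$ with at most $\ell$ rows both have order
\[
(2^\ell-1)^n\,n^{-(\ell^2-1)/2}.
\]
Their ratio therefore stays away from zero. The reason is that most classes contain a nearly rectangular tableau.

In Section~5, we study nearly rectangular tableaux directly, with no bound on the height. A tableau whose shape is a rectangle minus a corner is a URT exactly when a single jeu de taquin slide has a certain simple form. Section~6 discusses what remains open.

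\section{Background}

An \emph{increasing tableau} is a filling of a straight or skew shape by positive integers that strictly increases along rows and down columns. Tableaux are straight unless we say otherwise, and $T(i,j)$ is the entry in row $i$ and column $j$. A tableau on $[n]$ is \emph{initial} if every letter of $[n]$ occurs in it. The word $\row(T)$ lists the rows from bottom to top, each from left to right. The word $\col(T)$ lists the columns from left to right, each from bottom to top. We identify a row with its set of entries and with the corresponding increasing word.

\emph{$K$-Knuth equivalence} is the congruence on words generated by
\[
x\equiv xx,\qquad xyx\equiv yxy,\qquad xzy\equiv zxy,\qquad yxz\equiv yzx\qquad(x<y<z).
\]
We extend it to tableaux through their row words. A URT is a tableau equivalent to no other straight tableau. Order-preserving relabelings respect these notions.

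To \emph{Hecke insert} $x$ into a row, find the least entry $y>x$. If there is one, replace it by $x$ when the result is an increasing tableau, and in either case insert $y$ into the next row. If there is none, append $x$ when the result is an increasing tableau, and stop. Inserting the letters of $w$ in turn, each into the first row, gives a tableau $P(w)$. Each insertion has a \emph{terminal corner}. This is the new box if there is one, and otherwise the bottom box of the column containing the last box of the row where the insertion stopped. The set-valued \emph{recording tableau} $Q(w)$ contains $t$ in the $t$th terminal corner.

We write $\lis(w)$ and $\lds(w)$ for the lengths of the longest strictly increasing and strictly decreasing subsequences of $w$. Restriction to the letters at most $k$ is denoted by $|_{[k]}$. We use the following facts freely.

\begin{enumerate}
\item We have $w\equiv\row(P(w))\equiv\col(P(w))$, $P(\row(T))=T$, and $P(w)|_{[k]}=P(w|_{[k]})$. See \cite{BS} and \cite[Section 2]{PP}.
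\item The numbers $\lis(w)$ and $\lds(w)$ are $K$-Knuth invariants. They are the numbers of columns and rows of $P(w)$. See \cite{TYlis} and \cite[Section 2]{PP}.
\item Equivalent tableaux have equal first rows and equivalent transposes \cite[Section 2.7]{G}. Rectangular tableaux are URTs \cite[Corollary 5.5]{G}.
\item A forward $K$-jeu de taquin slide places holes at inner corners and, for $k=1,2,\dots$, swaps adjacent holes and $k$'s. Reverse slides are the inverses of forward slides. Slides preserve the $K$-Knuth class of the row word \cite[Theorem 6.2]{BS}.
\end{enumerate}

We also have $P(\col(T))=T$. Indeed, when a column is inserted from bottom to top, each of its letters pushes the previous ones down one row and leaves the earlier columns unchanged.

\section{Algorithms}

\begin{theorem}\label{thm:alg}
Let $T$ be a tableau on $[n]$, $n\geq2$, with at most $\ell$ rows or at most $\ell$ columns.
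\begin{enumerate}
\item One can decide in time $n^{O(\ell^2)}$ whether $T$ is a URT.
\item One can list the set $\mathcal C$ of tableaux equivalent to $T$ in time $|\mathcal C|^2\,n^{O(\ell^2)}$.
\end{enumerate}
\end{theorem}

By transposing, we may assume that $T$ has at most $\ell$ columns. A \emph{run} is a strictly decreasing word, possibly empty. An \emph{$r$-word} is a word on $[n]$ together with a factorization into $r$ runs. We will connect the tableaux of a class using words with boundedly many runs, and then search through these words one letter of the alphabet at a time.

\begin{definition}
Two tableaux are \emph{neighbors} if, for some $\ell$-words $u$ and $v$, they are in some order
\begin{enumerate}
\item[(a)] $P(uav)$ and $P(ubv)$, where $a\equiv b$ is one of the defining relations; or
\item[(b)] $P(uyv)$ and $P\bigl(u\,\col(P(yv))\bigr)$, where $y$ is a letter.
\end{enumerate}
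\end{definition}

\begin{lemma}\label{lem:neighbors}
A tableau is equivalent to $T$ if and only if it is joined to $T$ by a chain of neighbors.
\end{lemma}

\begin{proof}
Neighbors are clearly equivalent. For the converse, define
\[
P^*(\varnothing)=\varnothing,\qquad P^*(yv)=P\bigl(y\,\col(P^*(v))\bigr),
\]
so that $P^*(v)\equiv v$. For arbitrary words $u$ and $v$ with $uv\equiv T$, put
\[
c(u,v)=P\bigl(\col(P(u))\,\col(P^*(v))\bigr).
\]
Since $\lis(uv)\leq\ell$, both column words here are $\ell$-words. For any word $a$ with $uav\equiv T$, we have
\[
c(ua,v)=P\bigl(\col(P(u))\,a\,\col(P^*(v))\bigr).
\]
Hence $c(uy,v)$ and $c(u,yv)$ are neighbors of type (b). As $c(w,\varnothing)=P(w)$, every $c(u,v)$ is joined to $P(uv)$. If $a\equiv b$ is a defining relation, then $c(ua,v)$ and $c(ub,v)$ are neighbors of type (a). So $P(uav)$ is joined to $P(ubv)$. Apply this to each move in a sequence connecting $\row(T)$ to the row word of an equivalent tableau.
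\end{proof}

The \emph{state} of an $r$-word $w$ is obtained from $Q(w)$ by replacing each entry $t$ with the index of the run containing the $t$th letter.

\begin{lemma}\label{lem:states}
There are at most $(2n+2)^{r^2}$ states of $r$-words. The state of $w|_{[k]}$ can be computed in polynomial time from the state of $w|_{[k-1]}$ and the set of runs containing $k$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2]{BKSTY}, if $x$ and then $x'<x$ are inserted, the second terminal corner is strictly below the first. Thus the terminal corners of a run move strictly downward, and the state determines $Q(w)$.

The shape reached after each run has at most $r$ columns and at most $n$ rows. There are at most $(n+1)^{r^2}$ sequences of such shapes. It remains to record the terminal corners of the insertions that add no box. Such a corner lies below all boxes added earlier in its run, so it was already a corner when the run began. There are at most $r$ of those, and the run uses each at most once. This gives at most $2^r$ choices for each run, and proves the bound.

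The Hecke growth diagram computes $Q(w|_{[k]})$ by local rules from $Q(w|_{[k-1]})$ and the positions of the letter $k$ \cite[Theorem 4.16]{PPdual}; see also \cite[Section 2.2]{GL}. These positions are known, since $k$ is the first letter of every run of $w|_{[k]}$ containing it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Fix the relation in (a) or the letter in (b), and fix which of the two tableaux is to equal $T$. There are $O(n^3)$ choices. In case (a), we track the words $uav$ and $ubv$. In case (b), we track $yv$, $uyv$, and $u\,\col(P(yv))$. We treat each letter of $a$, $b$, and $y$ as its own run, so every tracked word has at most $2\ell+3$ runs.

Form a directed graph with layers $0,1,\dots,n$. A vertex in layer $k$ is a possible tuple of states of the tracked words restricted to $[k]$. An edge into layer $k$ corresponds to a choice of the runs of $u$ and $v$ that contain $k$. Lemma~\ref{lem:states} computes its endpoint. In case (b), we update the state of $yv$ first. Its change of shape tells us which columns of $P(yv)$ contain $k$, and this allows us to update the third state.

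The graph can be built in time $n^{O(\ell^2)}$. Paths from layer $0$ to layer $n$ correspond to pairs $(u,v)$, and the sequence of shapes of a tracked word along a path is its insertion tableau.

In each layer $k$, delete the vertices at which the designated word does not have the shape of $T|_{[k]}$. Then delete the vertices that lie on no path from layer $0$ to layer $n$. The remaining paths give exactly the neighbors of $T$ of the chosen kind. There is a neighbor other than $T$ if and only if the two words being compared have different shapes at some remaining vertex. With Lemma~\ref{lem:neighbors}, this proves (1).

To list the neighbors, search through the initial segments of their shape sequences, keeping for each segment the set of vertices at which it can end. Every segment found extends to a neighbor, so this takes time $n^{O(\ell^2)}$ for each distinct neighbor. A tableau of $\mathcal C$ has at most $|\mathcal C|$ neighbors, and a breadth-first search proves (2).
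\end{proof}

\section{The Number of $K$-Knuth Classes}

Fix $\ell\geq2$. Let $I_{n,\ell}$ be the number of $K$-Knuth classes of initial tableaux on $[n]$ with at most $\ell$ rows, and let $U_{n,\ell}$ be the number of URTs among these tableaux. Put
\[
\rho=2^\ell-1,\qquad \alpha=(\ell^2-1)/2.
\]
All constants in this section depend only on $\ell$.

\begin{theorem}\label{thm:count}
There are constants $c,C>0$ such that, for all large $n$,
\[
c\,\rho^n n^{-\alpha}\leq U_{n,\ell}\leq I_{n,\ell}\leq C\rho^n n^{-\alpha}.
\]
In particular, $\liminf_n U_{n,\ell}/I_{n,\ell}>0$.
\end{theorem}

The lower bound comes from rectangles. For the upper bound, we show that a largest tableau in its class avoids a certain pattern, and that tableaux far from rectangular rarely do so.

\subsection{A move on two rows}

For rows $A$ and $B$, define the \emph{height}
\[
h(z)=|B\cap[z]|-|A\cap[z]|.
\]
Placing $A$ below $B$ gives a tableau if and only if $h(z-1)\geq1$ for every $z\in A$. Call $x\in B\setminus A$ \emph{exposed} if $h(z)\geq h(x)$ for all $z\geq x$. If the rows form a tableau, there is exactly one exposed letter of each height $s=1,\dots,|B|-|A|$. It marks the last step of $h$ from $s-1$ to $s$.

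The next lemma extends the two-row equivalences in \cite[Section 5.4]{G}.

\begin{lemma}\label{lem:move}
Let $A$ and $B$ be rows and let $x$ be exposed. Suppose that the largest letter of $A\cup B$ less than $x$ exists and lies in $A\setminus B$. Then $AB\equiv(A\cup\{x\})B$.
\end{lemma}

\begin{proof}
Write $A=A_<A_>$, splitting at $x$, and let $S$ be the part of $B$ less than $x$. We first show that $A_>B\equiv SxZ$ for some word $Z$. The hypothesis that $x$ is exposed says that
\begin{equation}\label{eq:ballot}
|A_>\cap(x,z]|\leq|B\cap(x,z]|\qquad\text{for all }z>x.
\end{equation}
Use induction on $|A_>|$, the empty case being clear. Let $a=\max A_>$, and let $y$ be the largest letter of $B$ less than $a$. If $a\in B$, put $B'=B$. Otherwise $y>x$ by \eqref{eq:ballot}, and we obtain $B'$ from $B$ by replacing $y$ with $a$. In both cases $P(B'y)$ has row word $aB$, so $aB\equiv B'y$. The row $B'$ still begins with $Sx$.

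Condition \eqref{eq:ballot} holds for $A_>\setminus\{a\}$ and $B'$. This needs checking only when $a\notin B$ and $y\leq z<a$. The left side is then at most
\[
|A_>\cap(x,a]|-1\leq|B\cap(x,a]|-1=|B'\cap(x,z]|.
\]
This completes the induction.

Now $AB\equiv A_<SxZ$ and $(A\cup\{x\})B\equiv A_<xSxZ$. The last letter $v$ of $A_<$ exceeds every letter of $S$, and it suffices to prove $vSx\equiv vxSx$. This is clear if $S$ is empty. Otherwise write $S=S's$. For any $t>s$, the third relation gives $tS\equiv S'ts$. Therefore
\[
vSx\equiv S'vsx\equiv S'vxs\equiv S'vxss\equiv S'vsxs\equiv vS'sxs\equiv vS'xsx\equiv vxSx.\qedhere
\]
\end{proof}

\begin{definition}
Let $B$ and $A$ be rows $i$ and $i+1$ of a tableau. A letter $x$ is \emph{$i$-movable} if it satisfies the hypotheses of Lemma~\ref{lem:move} and $h(x)\geq2$. A tableau is \emph{saturated} if it has no $i$-movable letter for any $i$.
\end{definition}

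\begin{example}
The exposed letters of the first tableau below are $1$ and $4$, and $4$ is $1$-movable. Thus
\[
\young(1245,36)\ \equiv\ \young(1245,346).
\]
\end{example}

\begin{lemma}\label{lem:saturated}
A tableau with the most boxes in its class is saturated.
\end{lemma}

\begin{proof}
Suppose that $x$ is $i$-movable, and add $x$ to row $i+1$. The heights for rows $i$ and $i+1$ drop by one from $x$ onward, so they are at least $1$ from $x-1$ onward. The heights for rows $i+1$ and $i+2$ do not decrease. The new rows therefore form a tableau with one more box. By Lemma~\ref{lem:move}, it is equivalent to the original.
\end{proof}

\subsection{Counting tableaux by shape}

The \emph{gap vector} of a shape $\lambda$ with at most $\ell$ rows is $d=(d_1,\dots,d_{\ell-1})$, where $d_i=\lambda_i-\lambda_{i+1}$. Write $|d|=\lambda_1-\lambda_\ell$. Let $m_N(d)$ count the fillings of shapes with gap vector $d$ that have strictly increasing rows, weakly increasing columns, and set of entries $[N]$. These include the initial increasing tableaux. The following estimate is a standard application of Laplace's method; compare Biane \cite{Bi}.

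\begin{lemma}\label{lem:laplace}
There are constants $c_1,C_1>0$ such that
\[
m_N(d)\leq C_1(1+|d|)^{\binom\ell2}\rho^NN^{-\alpha}
\]
for all $d$ and all $N\geq1$, and $m_N(0)\geq c_1\rho^NN^{-\alpha}$ for all large $N$.
\end{lemma}

\begin{proof}
Each letter occupies a nonempty vertical strip. By Pieri's rule, $m_N(d)$ is the multiplicity of the irreducible $SU(\ell)$-representation with highest weight $d$ in $E^{\otimes N}$, where $E=\bigoplus_{k=1}^{\ell}\bigwedge^k\mathbb C^\ell$. Writing $\chi_d$ for the irreducible character and $\psi(g)=\det(1+g)-1$ for the character of $E$, we get
\[
m_N(d)=\int_{SU(\ell)}\psi(g)^N\,\overline{\chi_d(g)}\,dg.
\]
The representation $E$ has dimension $\rho$ and contains both the trivial and the standard representation. Hence $|\psi(g)|<\rho$ for $g\neq1$. Near the identity, $g$ has eigenvalues $e^{i\theta_t}$ with $\sum\theta_t=0$, and
\[
\psi(g)=\prod_{t=1}^\ell2\cos(\theta_t/2)-1=\rho-2^{\ell-3}|\theta|^2+O(|\theta|^4)
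\]
is real and positive. The group has dimension $2\alpha$. So both $\int|\psi|^N$ and $\int\psi^N$ are asymptotic to a positive constant times $\rho^NN^{-\alpha}$. Finally, Weyl's dimension formula gives $|\chi_d|\leq(1+|d|)^{\binom\ell2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

We begin with the lower bound. Take a filling counted by $m_N(0)$ and add $\ell-1$ to its entries. For each $t\leq\ell$, extend row $t$ on the left by the letters $s$ with $t\leq s<\ell$, and on the right by the letters $N+\ell-1+s$ with $1\leq s<t$. Every row gains $\ell-1$ letters.

For rows $t$ and $t+1$, the original heights were nonnegative. The new heights become $1$ at the letter $t$ and remain positive until the last letter of row $t+1$. We have thus constructed, injectively, an initial rectangular increasing tableau on $[N+2\ell-2]$. It is a URT, so $U_{n,\ell}\geq m_{n-2\ell+2}(0)$. Lemma~\ref{lem:laplace} gives the lower bound.

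For the upper bound, let $s_n(d)$ count the saturated initial tableaux on $[n]$ with gap vector $d$. By Lemma~\ref{lem:saturated},
\[
I_{n,\ell}\leq\sum_d s_n(d).
\]
We bound $s_n(d)$ by planting copies of the forbidden pattern, as in Kesten's pattern theorem for self-avoiding walks \cite{Ke}.

To \emph{plant} before $x$, add $\ell$ to all entries that are at least $x$, and then add the letter $x+t-1$ to row $t$ for $t=1,\dots,\ell$. For each pair of adjacent rows, this inserts an up step followed by a down step into the height function. The result is therefore an initial tableau with the same gap vector. For each pair of rows, the exposed letters are just the old ones, relabeled.

Suppose $d\neq0$ and choose $i$ with $d_i$ maximal. Let $T$ be counted by $s_n(d)$. Rows $i$ and $i+1$ have $d_i-1$ exposed letters of height at least $2$. Choose $k$ of them and plant before each. The chosen letters become $i$-movable. Every other exposed letter has the same preceding letter in these two rows as before, so it is still not $i$-movable. We can therefore recover $T$ and the chosen set by deleting the $\ell$ values just below each $i$-movable letter and relabeling. This gives
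\[
\binom{d_i-1}{k}s_n(d)\leq m_{n+\ell k}(d)\leq C_1(1+|d|)^{\binom\ell2}\rho^{n+\ell k}n^{-\alpha}.
\]
Divide by $\rho^{\ell k}$ and sum over $0\leq k\leq d_i-1$. Since $d_i\geq|d|/(\ell-1)$, we obtain
\begin{equation}\label{eq:tail}
s_n(d)\leq C_1(1+|d|)^{\binom\ell2+1}\,(1+\rho^{-\ell})^{1-|d|/(\ell-1)}\,\rho^nn^{-\alpha}.
\end{equation}
This also holds for $d=0$ by Lemma~\ref{lem:laplace}. The coefficient of $\rho^nn^{-\alpha}$ is summable over all $d$, and the theorem follows. \qed

\section{Rectangles Missing a Corner}

Let $\ell,m\geq2$ be arbitrary, and let $T$ have shape $(m^{\ell-1},m-1)$. From each box of the $\ell\times m$ rectangle other than $(1,1)$, draw an arrow to whichever of its upper and left neighbors has the larger entry. Draw both arrows if the entries are equal, and use the only neighbor if there is just one. The \emph{trail} of $T$ is the set of boxes reachable from $(\ell,m)$, including $(\ell,m)$ itself. These are the boxes visited by holes during the reverse slide from $(\ell,m)$.

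\begin{definition}
The tableau $T$ is \emph{tight} if, on every antidiagonal of $T$, the boxes of the trail are consecutive and have equal entries.
\end{definition}

\begin{theorem}\label{thm:corner}
A tableau of shape $(m^{\ell-1},m-1)$ is a URT if and only if it is tight.
\end{theorem}

\begin{example}
Consider the tableaux
\[
\young(123,245,45)\qquad\young(124,235,45)\qquad\young(124,34).
\]
The first is tight, although neither it nor its transpose is right-alignable. The trail of the second contains both $4$'s but not the $3$ between them. The trail of the third contains a $2$ and a $3$ on one antidiagonal. So only the first is a URT.
\end{example}

We will use two observations. First, suppose that the trail contains $(i,j)$ and $(i,j')$ with $j<j'$, and is consecutive on the antidiagonals between them. Then it contains every $(i,s)$ with $j<s<j'$. Indeed, a path arriving at $(i,j)$ crosses those antidiagonals weakly below row $i$, while a path leaving $(i,j')$ crosses them weakly above row $i$.

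Second, let $(1,j)$ be the rightmost trail box in the first row. The reverse slide removes $T(1,j)$ from that row and shifts the entries to its left one box to the right. It preserves the number of boxes, since $(1,1)$ is the only box vacated.

\subsection{Tightness is necessary}

Suppose that $T$ is not tight. Among the antidiagonals on which the condition fails, let $D$ be closest to $(\ell,m)$. On the adjacent antidiagonal toward $(\ell,m)$, the trail consists of consecutive boxes with a common entry $x$. There are at least two of them, since the arrows from a single box cannot cause a failure.

Call a box of $D$ \emph{interior} if it is adjacent to two of these boxes. Suppose that each interior entry were at least as large as its neighbors along $D$. Then the interior entries would all be equal. The trail on $D$ would consist of the interior boxes and possibly one box at either end with the same entry, so the condition would hold on $D$. Hence some interior entry has a larger neighbor along $D$. After transposing if necessary, we have trail boxes $(i,j-1)$ and $(i-1,j)$ with entry $x$ such that
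\begin{equation}\label{eq:witness}
T(i,j-2)>T(i-1,j-1).
\end{equation}

The box $(i,j)$ lies in the trail, because the trail is consecutive on its antidiagonal and has arrows to both copies of $x$. Let $(i,j')$ be the rightmost trail box in row $i$. All boxes between $(i,j)$ and $(i,j')$ lie in the trail. On the side of $D$ containing $(\ell,m)$, adjacent trail boxes are joined by an arrow, because the trail entries on each antidiagonal are equal. Therefore
\begin{equation}\label{eq:shift}
T(i,s)\geq T(i-1,s+1)\qquad(j\leq s<j').
\end{equation}

If $i<\ell$, apply the reverse slide from $(\ell,m)$ to the tableau formed by rows $i,\dots,\ell$. Its top row becomes the row $A$ obtained from row $i$ by deleting $T(i,j')$. If $i=\ell$, let $A$ be row $i$. Let $B$ be row $i-1$. In either case, $T$ is equivalent to a word of the same length as $\row(T)$ that contains the factor $AB$.

By \eqref{eq:shift} and the strictness of columns, the $t$th letter after $x$ in $A$ is at least the $t$th letter after $x$ in $B$. Thus $x$ is exposed for the rows $A\setminus\{x\}$ and $B$. By \eqref{eq:witness}, the largest letter of $A\cup B$ less than $x$ lies in $A\setminus B$. Lemma~\ref{lem:move} now allows us to delete $x$ from $A$. The resulting word inserts to a tableau with fewer boxes than $T$, so $T$ is not a URT.

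\subsection{Right-to-left minima}

An occurrence of a letter in a word is \emph{marked} if no smaller letter follows it. Let $M(w)$ be the set of letters with a marked occurrence, and let $\phi(w)$ be the subword of unmarked occurrences. Hecke insertion removes a letter from the first row only when a smaller one is inserted. So $M(w)$ is contained in the first row of $P(w)$.

The word $\phi(\row(T))$ is the row word of $T$ without its first row. Decreasing subsequences are used in a related way in \cite[Section 5.3]{G} to identify the rows of a right-alignable tableau.

\begin{lemma}\label{lem:minima}
Let $T$ be a URT of shape $(m^{\ell-1},m-1)$, and let $(1,j)$ be the rightmost trail box in its first row. If $w\equiv T$, then $T(1,s)\in M(w)$ for all $s\neq j$.
\end{lemma}

\begin{proof}
Write $w$ along an antidiagonal to form a skew tableau $W$. Reverse slides turn $W$ into a tableau $V$ whose outer shape is a rectangle. The invariants $\lis$ and $\lds$ show that $V$ occupies at most $\ell$ rows and $m$ columns. Translate it so that its outer shape is the $\ell\times m$ rectangle.

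Since $T$ is a URT, this translate rectifies to $T$. Each slide removes at least one box from the outer shape, so exactly one slide is used. Thus $V$ is a translate of the reverse slide of $T$ from $(\ell,m)$. Its top row consists of the letters $T(1,s)$ with $s\neq j$, and these lie in $M(\row(V))$.

It remains to show that a forward slide of a skew tableau $Y$ preserves the condition $z\in M(\row(Y))$. The condition says that the top nonempty row of $Y|_{[z]}$ ends in $z$. The box above this $z$, if there is one, belongs to the inner shape. Hence no box above a smaller letter of this row is an inner corner, and no smaller letter can move to a higher row. The letter $z$ does not move down, so the condition persists.
\end{proof}

\subsection{Tightness is sufficient}

We use induction on $\ell+m$. Let $T$ be tight, and assume that it is initial. The trail meets the first row in boxes $(1,1),\dots,(1,j)$. After transposing if necessary, it has at least $j$ boxes in the first column. By tightness, it contains the first $j$ antidiagonals entirely, and their entries are $1,\dots,j$. Write $r_s=T(1,s)$ and $q_s=T(2,s)$. Then
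\[
r_s=s\quad(s\leq j),\qquad q_s=s+1\quad(s<j).
\]
The trail contains $(2,j)$, and it meets the second row in boxes $(2,1),\dots,(2,j')$ for some $j'\geq j$.

Let $T'$ be $T$ without its first row. If $\ell>2$, the trail of $T'$ is the trail of $T$ without its first row. So $T'$ is tight and is a URT by induction. Lemma~\ref{lem:minima} gives
\begin{equation}\label{eq:minima}
w'\equiv T'\quad\Longrightarrow\quad q_s\in M(w')\ \text{ for all } s\in[m]\setminus\{j'\}.
\end{equation}
If $\ell=2$, then $j'=m$ and $T'$ is a single row. It is a URT, and \eqref{eq:minima} holds because every equivalent word is weakly increasing.

\begin{lemma}\label{lem:cancel}
Every word $w\equiv T$ satisfies $\phi(w)\equiv T'$ and $[j-1]\subseteq M(w)$.
\end{lemma}

This lemma finishes the proof of Theorem~\ref{thm:corner}. If $S\equiv T$, then $S$ has the same first row as $T$. The rest of $S$ has row word $\phi(\row(S))\equiv T'$, so it equals the URT $T'$. Hence $S=T$.

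\begin{proof}[Proof of Lemma~\ref{lem:cancel}]
Both statements hold for $\row(T)$. Assume that they hold for $w=uav\equiv T$, and replace $a$ by $b$ using a defining relation. Since $a$ and $b$ have the same set of letters, the marks in $u$ and $v$ do not change. Let $\mu$ be the least letter of $v$, with $\mu=\infty$ if $v$ is empty.

Doubling or undoubling a letter preserves both statements. So does any move whose letters all exceed $\mu$, since it is also a move on $\phi(w)$. In the remaining cases $x\leq\mu$, where $x<y<z$ as usual.

\smallskip
\emph{Case 1: the relation $xzy\equiv zxy$.} Deleting the marked letters leaves $zy$ on both sides or $z$ on both sides. Neither $\phi(w)$ nor $M(w)$ changes.

\smallskip
\emph{Case 2: the relation $xyx\equiv yxy$.} Deleting the marked letters leaves $y$ or $yy$ on each side, so the class of $\phi(w)$ is preserved. The set $M(w)$ can lose a letter only when $a=yxy$ and $\mu>y$, and the lost letter is $y$.

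Suppose that this happens with $y<j$. By \eqref{eq:minima}, the letter $q_y=y+1$ occurs in $\phi(w)$ after the first $y$ of $a$. This occurrence lies in $v$ and is unmarked in $w$. It is therefore followed by a letter at most $y$, which contradicts $\mu>y$. So both statements are preserved.

\smallskip
\emph{Case 3: the relation $yxz\equiv yzx$.} If $\mu<z$, deleting the marked letters leaves $yz$ on both sides, and nothing changes. We show that $\mu\geq z$ is impossible.

Suppose that $\mu\geq z$. Every occurrence of $y$ is followed by $x$, so $y\notin M(w)$ and $z>y\geq j$. In the word $w_0=u\,yxz\,v\equiv T$, the displayed $z$ is marked. Hence $z=r_s$ for some $s>j$. We have $\lis(w_0|_{[z]})=s$, and all letters less than $z$ precede the displayed $z$. So $w_0$ has an increasing subsequence of length $s$ ending at that occurrence.

Let $g$ be the last unmarked letter of $a$, which is $y$ or $z$. No smaller letter follows it in $\phi(w)$. Since $P(\phi(w))=T'$, we have $g=q_t$ for some $t$. The inequalities $r_t<q_t\leq r_s$ give $t\leq s-1$.

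By \eqref{eq:minima}, the letters $q_p$ with $t<p\leq m$ and $p\neq j'$ occur after $g$ in $\phi(w)$, in increasing order. These occurrences lie in $v$ and are unmarked in $w$, so they exceed $\mu$ and hence $z$. They extend our increasing subsequence of $w_0$. Therefore
\[
m=\lis(w_0)\geq s+(m-t)-\varepsilon,
\]
where $\varepsilon=1$ if $j'>t$ and $\varepsilon=0$ otherwise. This forces $t=s-1$ and $j'\geq s$. But then $(2,s)$ lies in the trail and $r_s\geq q_{s-1}$, so $(1,s)$ lies in the trail too. This contradicts $s>j$.
\end{proof}

\section{Related Results and Open Questions}

\subsection{Typical classes and typical tableaux}

Fix $\ell\geq2$ and choose one of the $I_{n,\ell}$ classes uniformly at random. By \eqref{eq:tail} and Theorem~\ref{thm:count}, the probability that it has a tableau of maximum size with $\lambda_1-\lambda_\ell\geq D$ decays exponentially in $D$, uniformly for large $n$.

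URTs are nevertheless rare among tableaux. Let $\Delta$ be the Weyl denominator. Weyl's integration and character formulas bound $m_N(d)$ by the integral of $|\psi|^N|\Delta|$ over the maximal torus, which is
\[
O\bigl(\rho^NN^{-(\ell-1)/2-\ell(\ell-1)/4}\bigr).
\]
On the other hand, $\sum_dm_N(d)^2=\int|\psi|^{2N}$ has order $\rho^{2N}N^{-\alpha}$. Dividing gives a lower bound for $\sum_dm_N(d)$. The construction at the start of Section~4.3 applies to every gap vector, so there are at least a constant times $\rho^nn^{-\ell(\ell-1)/4}$ initial tableaux with at most $\ell$ rows. The proportion of them that are URTs is thus $O(n^{-(\ell-1)(\ell+2)/4})$.

\subsection{Unbounded height}

Our constants depend on $\ell$, so Theorem~\ref{thm:count} does not decide \cite[Conjecture 7.1]{G}, in which the height may grow with $n$. We also do not know whether URTs of arbitrary shape can be recognized in polynomial time. Even for fixed $\ell$, it remains to determine whether the equivalence of two tableaux can be tested in polynomial time when their classes are large.

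\end{document}
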